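\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calY}{\mathcal Y}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
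\newcommand{\md}{\mathsf d}
\numberwithin{equation}{section}

\title[A short proof of Brown measure universality]
{A short proof of Brown measure universality\\
for matrix polynomials with adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a recent theorem of Han \cite{Han2}: for any
noncommutative polynomial $P$ in independent Wigner matrices, or in
independent iid matrices and their adjoints, the empirical spectral
distribution converges in probability to the Brown measure of the free
limit. The hypotheses are unchanged: bounded real or planar densities
and a finite $(2+\varepsilon)$ moment, with two moments on the Wigner
diagonal. We also recover convergence of the logarithmic potential at
every $z\ne P(0)$ and locally in $L^1$. The proof uses no least singular
value estimate and no net argument. We regularize the determinant of an
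irreducible linear pencil by appending rows and columns to its
arguments, a bounded number for each small singular value. An elementary
inequality of Remez type shows that random rows and columns do almost
as well as the ones we construct. A single argument covers both matrix
models.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a complex $N\times N$ matrix and list its eigenvalues
$\lambda_1,\ldots,\lambda_N$ with algebraic multiplicity. The measure
\[
 \mu_M=\frac1N\sum_{j=1}^N\delta_{\lambda_j}
\]
is called the empirical spectral distribution of $M$. When $M$ is random
and not normal, the usual route to the limit of $\mu_M$ is Girko's
Hermitization \cite{Girko}, which recovers $\mu_M$ from the function
$z\mapsto N^{-1}\log|\det(M-z)|$; see \cite{TV,BC}. Limits of
$*$-moments give an upper bound for this function. The lower bound is
the hard part, because one very small singular value can change the
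whole determinant.

Han \cite{Han2} recently proved the lower bound for arbitrary
polynomials in non-Gaussian Wigner or iid matrices, by way of a least
singular value theorem for linear pencils. Here we reach the same
convergence theorems by estimating the determinant directly. We do not
obtain the least singular value bounds of \cite{Han2}; the point is
that convergence does not require them.

\subsection{Brown measure and notation}
Let $(\calM,\tau)$ be a von Neumann algebra with a faithful normal
tracial state. One example is $M_N(\C)$ with $\tr_N=N^{-1}\Tr$.
For $x\in M_m(\C)\otimes\calM$ and $\eta>0$, put
\[
 D_\eta(x)=\tfrac12(\Tr\otimes\tau)\log(x^*x+\eta^2),\qquad
 D(x)=\lim_{\eta\downarrow0}D_\eta(x)\in[-\infty,\infty).
\]
The limit is decreasing. For $\calM=M_N(\C)$ we have
$D(x)=N^{-1}\log|\det x|$, and in general $e^{D(x)/m}$ is the
Fuglede--Kadison determinant. We use its two basic properties
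\cite{FK,Brown}.
\begin{enumerate}[label=(D\arabic*)]
\item $D(xy)=D(x)+D(y)$. If $x$ is block triangular, then $D(x)$ is the
sum of the values of $D$ on the diagonal blocks.
\item There is a unique compactly supported probability measure $\mu_x$,
the Brown measure of $x$, such that
$D(x-z)=m\int\log|\lambda-z|\dd\mu_x(\lambda)$ for all $z\in\C$.
\end{enumerate}
For $x\in\calM$ write $U_x(z)=D(x-z)$. This function is subharmonic and
locally integrable, and $\Delta U_x=2\pi\mu_x$. The derivative of
$D_\eta$ at $x$ in the direction $v$ is
$\Re(\Tr\otimes\tau)[(x^*x+\eta^2)^{-1}x^*v]$, so
\begin{equation}\label{eq:lip}
 |D_\eta(x)-D_\eta(y)|\le m\eta^{-1}\|x-y\|.
\end{equation}

Throughout, $s=(s_1,\ldots,s_n)$ is a free semicircular family and
$c=(c_1,\ldots,c_n)$ is a free circular family, both of variance one.
Singular values are denoted by $\sigma_j$, and $\tp$ is the transpose
without conjugation. A matrix $S\in M_m(\C)$ is identified with
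$S\otimes1$. Constants $C,C_0,C_1$ depend only on the entry laws and on
the polynomial or pencil under discussion.

\subsection{Independent matrices and their adjoints}
Let $\xi$ satisfy $\EE\xi=0$, $\EE|\xi|^2=1$ and
$\EE|\xi|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. Suppose
also that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\xi$ is real, with a bounded density on $\R$;
\item $\xi$ is complex, with a bounded density on $\C=\R^2$.
\end{enumerate}
Nothing is assumed about $\EE\xi^2$ or about the dependence between
$\Re\xi$ and $\Im\xi$. Let $X_1,\ldots,X_n$ be $N\times N$ matrices
whose entries are independent copies of $\xi/\sqrt N$.

\begin{theorem}[{Han \cite[Theorem 1.1]{Han2}}]\label{thm:iid}
Let $P$ be a noncommutative $*$-polynomial with complex coefficients,
and put $P_N=P(X,X^*)$ and $P_\infty=P(c,c^*)$. The following limits
hold in probability as $N\to\infty$:
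\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_{P_N}\to\mu_{P_\infty}$ weakly;
\item $N^{-1}\log|\det(P_N-z)|\to U_{P_\infty}(z)$ for every fixed
$z\ne P(0)$;
\item $\int_{\mathcal K}|U_{P_N}(z)-U_{P_\infty}(z)|\dd^2z\to0$ for
every compact $\mathcal K\subset\C$.
\end{enumerate}
\end{theorem}

We prove (ii) as convergence in $[-\infty,\infty)$, whatever the value
of the limit. That value is in fact finite, by the results of
\cite{SS}, but we never use this.

\subsection{Wigner matrices}
Now let $H_1,\ldots,H_n$ be independent Hermitian $N\times N$ matrices,
each with independent entries on and above the diagonal. Above the
diagonal, the entries of $\sqrt NH_\ell$ are copies of a variable
$\xi_\ell$ satisfying the assumptions just made on $\xi$. On the
diagonal they are copies of a centered real variable with a bounded
density and finite variance. Both laws may depend on $\ell$, as may the
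choice between (A) and (B).

\begin{theorem}[{Han \cite[Theorem 1.4]{Han2}}]\label{thm:wigner}
Let $P$ be a noncommutative polynomial with complex coefficients. Then
conclusions \textup{(i)--(iii)} hold with $P_N=P(H)$ and
$P_\infty=P(s)$.
\end{theorem}

\subsection{Main ideas of the proof}
Linearization reduces the problem to a lower bound for $|\det T|$, where
$T=I+\sum_\ell A_\ell\otimes H_\ell$ has irreducible coefficients. We
call the last $K$ rows and columns of the input matrices the
\emph{border}, and the rest the \emph{corner}. There are three steps.

\emph{A good border exists.} Suppose that the pencil of the corner has
$q$ singular values below a threshold, and that $K\ge Cq$. We write down
a border for which $|\det T|$ is exactly the product of the singular
values of the corner pencil, with the small ones raised to the threshold
(Proposition~\ref{prop:lift}). The mechanism is linearization run
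backwards. A chain of new coordinates contributes a word in the $A_\ell$
to the Schur complement, and by irreducibility there are enough words to
produce the required perturbation.

\emph{A random border is almost as good.} As a function of the border,
$\det T$ is a polynomial of degree $O(K)$. With high probability its
value at the random border is at least $N^{-CK}$ times its value at the
constructed one (Corollary~\ref{cor:border}). This is the only estimate
that uses the bounds on the densities.

\emph{A thin border suffices.} Regularized determinants converge at a
polynomial rate (Proposition~\ref{prop:reg}). Comparing two levels of
regularization gives $q=o(N/\log N)$ at a polynomially small threshold.
We may therefore take $K$ of order $\gamma N/\log N$ with $\gamma$
arbitrarily small, and the loss $N^{-CK}$ is only $e^{-C\gamma N}$.

\subsection{Relation to previous work}
Convergence to the Brown measure for polynomials in Gaussian and Wigner
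matrices was conjectured by Belinschi, \'Sniady and Speicher \cite{BSS}.
Cook, Guionnet and Husson \cite{CGH} proved it for quadratic polynomials
in Ginibre matrices. Han \cite{Han1} treated all degrees without
adjoints, and Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{Collins}
treated all polynomials in GUE matrices. The theorems above followed in
\cite{Han2}. These proofs all pass through a least singular value bound,
which in \cite{Collins} is applied to an auxiliary ensemble. In
\cite{Han2} the bound comes from a multiscale covering argument, carried
out for each of the two models. It is then combined with a moment
computation, rank truncation, and the regularity theorem of \cite{SS}.
None of these steps is needed below.

We do borrow several ideas from that work, although we quote none of its
lemmas. The reduction to irreducible pencils was used for this problem
in \cite{Han1}. The algebra that pairs a pencil with its transpose comes
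from \cite[Section 2]{Han2}. The fractional Taylor remainder in our
Lindeberg comparison is as in \cite[Section 7]{Han2}; for the method
itself see \cite{Chatterjee}. Complex deformations of Hermitian inputs
appear, in a different form, in \cite{Collins}.

Two further sources are close to our argument. Sah, Sahasrabudhe and
Sawhney \cite{SSS} prove the sparse circular law by comparing the
determinant with a truncated product of singular values of a principal
corner. They expose the remaining rows and columns one at a time,
whereas we compare the entire border with an explicit one. Klep and
Vol\v ci\v c \cite[Lemma 3.1]{KV} showed that a word in the coefficients
can be added to a monic pencil by enlarging its arguments. Our
Lemma~\ref{lem:border} is a form of their algebraization trick that
preserves symmetry and uses a number of new dimensions proportional to
the rank. For qualitative completion theorems for pencils, see
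\cite{Volcic,JKV}. Finally, Lemma~\ref{lem:remez} belongs to the family
of Remez and Carbery--Wright inequalities \cite{CW}, and we include its
short proof.

Apart from textbook facts, the only random matrix result that we quote
is the GUE resolvent estimate of Haagerup and Thorbj{\o}rnsen \cite{HT},
stated in \eqref{eq:HT}.

\subsection{A common model and its real coordinates}\label{sec:model}
Fix a real vector space $V=V_1\times\cdots\times V_n$, where each
$V_\ell$ is $\R$, $i\R$ or $\C$. From now on $H=(H_1,\ldots,H_n)$ is a
tuple of Hermitian $N\times N$ matrices whose \emph{atoms}
\[
 h_{ab}=\sqrt N\bigl((H_1)_{ab},\ldots,(H_n)_{ab}\bigr)^\tp\in V,
 \qquad 1\le a\le b\le N,
\]
are independent and centered, and satisfy two conditions.
\begin{enumerate}[label=(H\arabic*)]
\item The atoms with $a<b$ share a fixed law. It has a bounded density on
$V$, and $\EE hh^*=I_n$, $\EE|h|^{2+\varepsilon}<\infty$.
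\item The atoms with $a=b$ share a fixed law. It has a bounded density on
$V\cap\R^n$ and a finite second moment.
\end{enumerate}
Wigner tuples are of this form. For iid matrices, put
\[
 H_{2\ell-1}=\frac{X_\ell+X_\ell^*}{\sqrt2},\qquad
 H_{2\ell}=\frac{X_\ell-X_\ell^*}{i\sqrt2}.
\]
For $a<b$, the $(a,b)$ entries of this pair arise from
$((X_\ell)_{ab},\overline{(X_\ell)_{ba}})$ by a fixed unitary matrix.
The diagonal entries are $\sqrt2$ times the real and imaginary parts of
$(X_\ell)_{aa}$. Hence (H1) and (H2) hold, with $2n$ in place of $n$ and
with $V_{2\ell-1}\times V_{2\ell}$ equal to $\R\times i\R$ in case (A)
and to $\C^2$ in case (B). Since
$X_\ell=(H_{2\ell-1}+iH_{2\ell})/\sqrt2$, and
$(s_{2\ell-1}+is_{2\ell})/\sqrt2$ is a free circular family, it is
enough to prove Theorem~\ref{thm:wigner} under (H1) and (H2). It will
follow from the next statement.

\begin{theorem}[Determinants of tensor pencils]\label{thm:pencil}
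Assume \textup{(H1)} and \textup{(H2)}. For all
$A_1,\ldots,A_n\in M_m(\C)$,
\[
 \frac1N\log\Bigl|\det\Bigl(I+\sum_\ell A_\ell\otimes H_\ell\Bigr)\Bigr|
 \longrightarrow D\Bigl(1+\sum_\ell A_\ell\otimes s_\ell\Bigr)
\]
in probability, as random elements of $[-\infty,\infty)$.
\end{theorem}

The entrywise real part of $H_\ell$ is symmetric and its imaginary part
is antisymmetric. Discard the parts that vanish identically, and call
the others $Y_1,\ldots,Y_r$. Then $Y_k^\tp=\kappa_kY_k$ for fixed signs
$\kappa_k$, and
\begin{equation}\label{eq:T}
 I+\sum_\ell A_\ell\otimes H_\ell=T(Y):=I+\sum_{k=1}^rB_k\otimes Y_k.
\end{equation}
Each $B_k$ equals some $A_\ell$ or $iA_\ell$, and every $\ell$ occurs.
The formula for $T$ makes sense for any tuple of square matrices of equal
size.

Let $\calY_N$ be the space of all \emph{complex} $N\times N$ tuples with
$Y_k^\tp=\kappa_kY_k$. Its \emph{coordinates} are the numbers
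$\sqrt N(Y_k)_{ab}$ with $a<b$, or with $a=b$ and $\kappa_k=1$. For the
random tuple they are real. They form independent blocks indexed by
$(a,b)$, each of dimension at most $r$ and with a bounded density.

\subsection{Organization}
Section~\ref{sec:algebra} is deterministic and constructs the border.
Section~\ref{sec:remez} compares it with the random border, and
Section~\ref{sec:reg} treats regularized determinants. These three
ingredients give Theorem~\ref{thm:pencil} in Section~\ref{sec:pencil}.
Theorems~\ref{thm:iid} and~\ref{thm:wigner} are deduced in
Section~\ref{sec:brown}.

\section{Linearization and bordering}\label{sec:algebra}

We first recall how a Schur complement turns a polynomial into a pencil.
We then use the same device in the opposite direction to perturb a pencil
through its arguments.

\subsection{Linearization of polynomial shifts}
The following is Higman's trick \cite{Higman}.

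\begin{lemma}[Linearization]\label{lem:lin}
For every polynomial $P$ there are $m\ge1$ and
$L_0,\ldots,L_n\in M_m(\C)$ such that the pencil
$L_z(x)=(L_0-zE_{11})\otimes1+\sum_{\ell=1}^nL_\ell\otimes x_\ell$
satisfies
\[
 D(L_z(x))=D(P(x)-z),\qquad \det(L_0-zE_{11})=P(0)-z
\]
for every $z\in\C$ and every tuple $x$ in any $(\calM,\tau)$.
\end{lemma}
\begin{proof}
Let $Q$ be a square matrix of polynomials containing a monomial of degree
at least two. Split that monomial into two nonconstant factors and write
$Q=Q_0+\mb\mc$, where the column $\mb$ and the row $\mc$ each have one of
the factors as their only nonzero entry. Then
\[
 \begin{pmatrix}Q_0&\mb\\-\mc&1\end{pmatrix}
 =\begin{pmatrix}I&\mb\\0&1\end{pmatrix}
  \begin{pmatrix}Q&0\\0&1\end{pmatrix}
  \begin{pmatrix}I&0\\-\mc&1\end{pmatrix}.
\]
Replacing $Q$ by the left side preserves $D$, by (D1), and preserves the
determinant at $x=0$. It leaves the old constant terms in place and
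lowers the sum of $\deg-1$ over all nonconstant monomials. Start with
$Q=P-z$ and repeat until $Q$ is affine.
\end{proof}

\subsection{The doubled coefficient algebra}
For the rest of this section, assume that the $B_k$ in \eqref{eq:T} are
not all zero and have no common invariant subspace other than $0$ and
$\C^m$. Put $B_k'=\kappa_kB_k^\tp$, so that
\[
 T(Y)^\tp=I+\sum_kB_k'\otimes Y_k,\qquad Y\in\calY_N.
\]
For a word $w=k_1\cdots k_L$ write $B_w=B_{k_1}\cdots B_{k_L}$ and
$B_w'=B_{k_1}'\cdots B_{k_L}'$. Let
$\calB\subset M_m(\C)\oplus M_m(\C)$ be the unital algebra generated by
the pairs $(B_k,B_k')$. We shall realize by a border any perturbation $W$
with $(W,W^\tp)\in\calB\otimes M_N(\C)$. The next lemma supplies such
perturbations.

\begin{lemma}[Admissible perturbations]\label{lem:algebra}
The algebra $\calB$ is spanned by the pairs $(B_w,B_w')$ with $|w|\ge2$.
Moreover, there is $S\in M_m(\C)$ with $|\det S|=1$ and the following
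property. If $Y\in\calY_N$, $M=ST(Y)$, and $\varphi$ is any function on
the spectrum of $M^*M$, then
\[
 W=S^{-1}M\varphi(M^*M)\quad\text{satisfies}\quad
 (W,W^\tp)\in\calB\otimes M_N(\C).
\]
\end{lemma}
\begin{proof}
The family $(B_k')$ is also irreducible, as one sees by taking
annihilators of invariant subspaces. The density theorem
\cite[Theorem 3.2.2]{Etingof} says that a complex algebra maps onto the
direct sum of the endomorphism algebras of any finitely many
inequivalent irreducible finite-dimensional representations. There are
thus two cases:
\begin{enumerate}[label=(\alph*)]
\item the two families are not simultaneously similar, and
$\calB=M_m(\C)\oplus M_m(\C)$;
\item $B_k'=SB_kS^{-1}$ for all $k$ and some $S$, and
$\calB=\{(A,SAS^{-1}):A\in M_m(\C)\}$.
\end{enumerate}
In either case the nonempty words span an ideal $\mathcal I$ with nonzero
image in every simple factor of $\calB$. Hence $\mathcal I=\calB$ and
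$\mathcal I^2=\calB$, which is the first assertion.

In case (a) the second assertion is trivial with $S=I$. In case (b),
scale $S$ so that $|\det S|=1$. Transposing
$\kappa_kB_k^\tp=SB_kS^{-1}$ shows that $(S^\tp)^{-1}S$ commutes with
every $B_k$. It is therefore a scalar, and $S^\tp=\chi S$ with
$\chi=\pm1$. Since $T(Y)^\tp=ST(Y)S^{-1}$, we get $M^\tp=\chi M$ and
$\overline M=\chi M^*$. Consequently
\[
 \bigl(M(M^*M)^j\bigr)^\tp=\chi(MM^*)^jM=\chi M(M^*M)^j,\qquad j\ge0.
\]
We may take $\varphi$ to be a polynomial, so $(SW)^\tp=\chi SW$. This
says that $W^\tp=SWS^{-1}$, as required.
\end{proof}

\subsection{Realizing a perturbation by a border}

\begin{lemma}[Bordering]\label{lem:border}
Let $Y\in\calY_N$, and let $W$ have rank $q$ and satisfy
$(W,W^\tp)\in\calB\otimes M_N(\C)$. For every integer $K\ge Cq$ there is
$\widetilde Y\in\calY_{N+K}$ with upper-left corner $Y$, with all other
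entries of modulus at most $C(1+\|W\|)$, and with
\[
 \det T(\widetilde Y)=\det(T(Y)+W).
\]
\end{lemma}
\begin{proof}
Fix once and for all a set of words $w$ of length at least two for which
the pairs $(B_w,B_w')$ form a basis of $\calB$. Expand
\[
 \tfrac12W=\sum_wB_w\otimes E_w,\qquad
 \tfrac12W^\tp=\sum_wB_w'\otimes E_w.
\]
Each $E_w$ is a fixed linear combination of the $N\times N$ blocks of $W$
and $W^\tp$. Its rank is at most $q'=2m^2q$ and its norm is at most
$C\|W\|$. Factor $(-1)^{|w|-1}E_w=\beta_w\beta_w'$ through $\C^{q'}$,
with $\|\beta_w\|\le C\|W\|$ and $\|\beta_w'\|\le1$.

\emph{One chain for each word.}
For $w=k_1\cdots k_L$, take $L-1$ new copies of $\C^{q'}$ and form the
chain of $L$ maps
\[
 \C^N\xleftarrow{\ \beta_w\ }\C^{q'}\xleftarrow{\ I\ }\cdots
 \xleftarrow{\ I\ }\C^{q'}\xleftarrow{\ \beta_w'\ }\C^N.
\]
Label its arrows $k_1,\ldots,k_L$ from left to right. Let $\C^p$ be the
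direct sum of the new spaces of all the chains, so $p\le Cq$. The sum of
all arrows labeled $k$ is an operator
$\left(\begin{smallmatrix}0&\mb_k\\\mc_k&\md_k\end{smallmatrix}\right)$
on $\C^N\oplus\C^p$, and every $\md_k$ is strictly upper triangular. The
product $\mb_{k_1}\md_{k_2}\cdots\md_{k_{L-1}}\mc_{k_L}$ equals
$(-1)^{L-1}E_w$ if $k_1\cdots k_L$ is one of the chosen words $w$, and
vanishes otherwise. A finite geometric series therefore gives
\begin{equation}\label{eq:schur}
 -\Bigl(\sum_kB_k\otimes\mb_k\Bigr)
  \Bigl(I+\sum_kB_k\otimes\md_k\Bigr)^{-1}
  \Bigl(\sum_kB_k\otimes\mc_k\Bigr)
 =\sum_wB_w\otimes E_w=\tfrac12W.
\end{equation}
With $B_k'$ in place of $B_k$, the same expression equals
$\frac12W^\tp$.

\emph{Restoring the symmetry.}
On $\C^N\oplus\C^p\oplus\C^p$ define
\[
 \widehat Y_k=
 \begin{pmatrix}
  Y_k&\mb_k&\kappa_k\mc_k^\tp\\
  \mc_k&\md_k&0\\
  \kappa_k\mb_k^\tp&0&\kappa_k\md_k^\tp
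 \end{pmatrix},\qquad
 \Theta=I_N\oplus\frac1{\sqrt2}
 \begin{pmatrix}I_p&I_p\\iI_p&-iI_p\end{pmatrix}.
\]
The part of $T(\widehat Y)$ on the last two summands is block diagonal
and unipotent. In its Schur complement the second summand contributes
\eqref{eq:schur}. The third contributes the transpose of the version of
\eqref{eq:schur} with $B_k'$. Thus
\[
 \det T(\widehat Y)
 =\det\bigl(T(Y)+\tfrac12W+(\tfrac12W^\tp)^\tp\bigr)=\det(T(Y)+W).
\]
The matrix $\Theta$ is unitary, and $J=\Theta^\tp\Theta$ exchanges the
last two summands. By inspection
$(J\widehat Y_k)^\tp=\kappa_kJ\widehat Y_k$. Hence the matrices
\[
 \Theta\widehat Y_k\Theta^{-1}
 =(\Theta^{-1})^\tp(J\widehat Y_k)\Theta^{-1}
\]
form a tuple in $\calY_{N+2p}$. It has corner $Y$, obeys the stated bound
on the new entries, and gives the same determinant as $\widehat Y$.
Adding $K-2p$ zero rows and columns does not change $\det T$.
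\end{proof}

\subsection{Lifting the small singular values}

\begin{proposition}[Regularization by a border]\label{prop:lift}
Let $S$ be as in Lemma~\ref{lem:algebra}. There is a constant $C_0$ with
the following property. Let $Y\in\calY_N$ with $M=ST(Y)$ invertible, let
$0<\zeta\le1$, and let $q$ be the number of singular values of $M$ below
$\zeta$. For every integer $K\ge C_0q$ there is
$\widetilde Y\in\calY_{N+K}$ with upper-left corner $Y$, with all other
entries of modulus at most $C_0$, and with
\[
 |\det T(\widetilde Y)|=\prod_{j=1}^{mN}\max\{\sigma_j(M),\zeta\}.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:algebra} with
$\varphi(x)=\max\{\zeta x^{-1/2}-1,0\}$. The resulting $W$ has rank $q$
and norm at most $\|S^{-1}\|$. The matrix
$S(T(Y)+W)=M+M\varphi(M^*M)$ has singular values
$\max\{\sigma_j(M),\zeta\}$. Now use Lemma~\ref{lem:border} and
$|\det S|=1$.
\end{proof}

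\section{A probability estimate for the border}\label{sec:remez}

The constructed border is complex and very far from typical. The next
inequality shows that it nevertheless bounds the typical determinant from
below. Its exponent depends only on the degree in a single coordinate,
and its constant is only exponential in the total degree.

\begin{lemma}[An inequality of Remez type]\label{lem:remez}
Let $x=(x_1,\ldots,x_p)$ consist of independent real random vectors, each
of dimension at most $r$ and with density at most $\rho$, where
$\rho\ge1$. Let $F$ be a nonzero complex polynomial in their coordinates,
of total degree at most $d$ and of degree at most $e\ge1$ in each
coordinate. Let $R\ge1$, and let $y$ be a complex point with
$\|y\|_\infty\le R$. Then
\[
 \EE\Bigl[\,\Bigl|\frac{F(y)}{F(x)}\Bigr|^{1/(2e)}
 \one_{\{\|x\|_\infty\le R\}}\Bigr]
 \le\bigl(3p\rho(8R)^r\bigr)^d.
\]
\end{lemma}
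\begin{proof}
Put $\nu=1/(2e)$. Let $Q$ be a polynomial of degree at most $e$ in one
variable, with roots $z_j$. If $|t|,|v|\le R$, then
$|Q(v)/Q(t)|\le\prod_j(1+2R/|t-z_j|)$. For every $z\in\C$,
\[
 \int_{-R}^R\Bigl(1+\frac{2R}{|t-z|}\Bigr)^{1/2}\dd t
 \le2R+\sqrt{2R}\cdot4\sqrt R\le8R.
\]
H\"older's inequality gives $\int_{-R}^R|Q|^{-\nu}\le8R|Q(v)|^{-\nu}$,
with the convention $0^{-\nu}=\infty$. Integrating one variable at a
time, we obtain
\begin{equation}\label{eq:cube}
 \int_{[-R,R]^k}|Q(t)|^{-\nu}\dd t\le(8R)^k|Q(v)|^{-\nu}
\end{equation}
whenever $Q$ has degree at most $e$ in each of $k$ variables and
$v\in\C^k$, $\|v\|_\infty\le R$.

For $I\subset\{1,\ldots,p\}$, let $x^I$ be $x$ with the blocks in $I$
replaced by those of $y$. Note that $F(x)\ne0$ almost surely. Condition
on the blocks outside $I$ and apply \eqref{eq:cube} to the blocks in $I$.
This gives
\begin{equation}\label{eq:few}
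 \EE\bigl[|F(x^I)/F(x)|^\nu\one_{\{\|x\|_\infty\le R\}}\bigr]
 \le\bigl(\rho(8R)^r\bigr)^{|I|}.
\end{equation}
It remains to see that only small sets $I$ matter. By
inclusion--exclusion,
\[
 F(y)=\sum_{J\subset\{1,\ldots,p\}}\ \sum_{I\subset J}
      (-1)^{|J\setminus I|}F(x^I).
\]
The inner sum vanishes when $|J|>d$, because each monomial of $F$ then
omits some block in $J$. At most $\sum_{j\le d}(2p)^j\le(3p)^d$ terms
remain, each with $|I|\le d$. Since $t\mapsto t^\nu$ is subadditive,
summing \eqref{eq:few} finishes the proof.
\end{proof}

Let $Y\in\calY_N$ be the random tuple of Section~\ref{sec:model}, and let
$1\le K<N$. Define $\Lambda_K$ as the maximum of $|\det T(\widetilde Y)|$
over all $\widetilde Y\in\calY_N$ that agree with $Y$ on the upper-left
corner of size $N-K$ and whose other entries have modulus at most $N$.
It is a continuous function of that corner.

\begin{corollary}[The random border]\label{cor:border}
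There are constants $C_1$ and $C$ such that, for all $1\le K<N$,
\[
 \PP\bigl\{|\det T(Y)|<N^{-C_1K}\Lambda_K\bigr\}\le C/N.
\]
\end{corollary}
\begin{proof}
Condition on the corner, and regard $\det T(Y)$ as a polynomial $F$ in
the remaining coordinates $x$. They occur in only $mK$ rows and $mK$
columns of $T(Y)$, so $\deg F\le2mK$. A single coordinate occurs in at
most $2m$ rows, so we may take $e=2m$. If $F=0$ then $\Lambda_K=0$ and
there is nothing to prove. Otherwise apply Lemma~\ref{lem:remez} with
$p\le N^2$ and $R=N^2$, at a point $y$ where the maximum $\Lambda_K$ is
attained. The right side is at most $N^{CK}$. For a large enough constant
$C_1$, Markov's inequality gives
\[
 \PP\bigl\{|F(x)|<N^{-C_1K}\Lambda_K,\ \|x\|_\infty\le N^2\bigr\}
 \le N^{-K}.
\]
Finally, $\PP\{\|x\|_\infty>N^2\}\le CN^{-2}$ by Chebyshev's inequality.
\end{proof}

\section{Regularized determinants of tensor pencils}\label{sec:reg}

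This section uses only the moment assumptions in (H1) and (H2). Put
$\alpha=\min(\varepsilon,1)$.

\begin{proposition}[A polynomial rate]\label{prop:reg}
Let $L(x)=L_0\otimes1+\sum_{\ell=1}^nL_\ell\otimes x_\ell$ with
$L_\ell\in M_m(\C)$. For $0<\eta\le1$,
\[
 \EE\bigl|D_\eta(L(H))-D_\eta(L(s))\bigr|\le CN^{-\alpha/2}\eta^{-6}.
\]
The constant is uniform over bounded sets of coefficients.
\end{proposition}
\begin{proof}
For self-adjoint $x_\ell$, write
\[
 \calH(x)=\begin{pmatrix}0&L(x)\\L(x)^*&0\end{pmatrix}
 =\widehat L_0\otimes1+\sum_{\ell=1}^n\widehat L_\ell\otimes x_\ell,
\]
where the $\widehat L_\ell\in M_{2m}(\C)$ are Hermitian. Set
\[
 f(H)=\log|\det(\calH(H)-i\eta)|=2ND_\eta(L(H)),\qquad
 R=(\calH(H)-i\eta)^{-1}.
\]
We view $R$ as an $N\times N$ array of $2m\times2m$ blocks $R_{ab}$. An
atom $h$ in position $(a,b)$ contributes to $\calH(H)$ the matrix
\[
 \Gamma=N^{-1/2}\bigl(\widehat L(h)\otimes E_{ab}
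                     +\widehat L(h)^*\otimes E_{ba}\bigr),\qquad
 \widehat L(h)=\sum_{\ell=1}^nh_\ell\widehat L_\ell,
\]
with the second term omitted if $a=b$. It is Hermitian of rank at most
$4m$, and $\|R\|\le\eta^{-1}$. At every Hermitian tuple, the derivatives
of $f$ in this direction therefore satisfy
\begin{equation}\label{eq:der}
 \partial^jf=(-1)^{j-1}(j-1)!\,\Re\Tr[(R\Gamma)^j]=O(\omega^j),\qquad
 \omega=\frac{|h|}{\sqrt N\eta},\quad j=1,2,3.
\end{equation}

\emph{Fluctuations.}
By \eqref{eq:der} with $j=1$, resampling one atom changes $f$ by
$O(N^{-1/2}\eta^{-1})$ in $L^2$. The Efron--Stein inequality gives
\begin{equation}\label{eq:var}
 \operatorname{Var}f(H)\le CN\eta^{-2}.
\end{equation}

\emph{Comparison with GUE.}
Let $G$ be a tuple of independent GUE matrices with entry variance $1/N$,
independent of $H$, and denote its atoms by $g_{ab}$. They are centered,
and $\EE g_{ab}g_{ab}^*=I_n$. Form $H^t$ by taking each atom,
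independently, from $H$ with probability $t$ and from $G$ otherwise. Let
$f_{ab}(h)$ be the value of $f$ when the $(a,b)$ atom of $H^t$ is
replaced by $h$. The function $f_{ab}$ is independent of $h_{ab}$ and
$g_{ab}$, and
\[
 \frac{\dd}{\dd t}\EE f(H^t)
 =\sum_{a\le b}\EE\bigl[f_{ab}(h_{ab})-f_{ab}(g_{ab})\bigr].
\]
Expand $f_{ab}$ at zero. The constant terms cancel, and the linear terms
have mean zero. For $a=b$ the remainder is $O(\omega^2)$, and these $N$
terms contribute $O(\eta^{-2})$.

For $a<b$ we include the quadratic term. The remainder is then
$O(\min\{\omega^2,\omega^3\})=O(\omega^{2+\alpha})$, and these remainders
contribute $O(N^{1-\alpha/2}\eta^{-3})$ in all. Let $R$ be the resolvent
at $H^t$, and $R'$ the resolvent after the $(a,b)$ atom is set to zero.
The quadratic term is $-1/(2N)$ times the real part of
\[
 2\Tr\bigl[R'_{aa}\widehat L(h)R'_{bb}\widehat L(h)^*\bigr]
 +\Tr\bigl[(R'_{ba}\widehat L(h))^2\bigr]
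 +\Tr\bigl[(R'_{ab}\widehat L(h)^*)^2\bigr].
\]
The mean of the first trace depends on the law of $h$ only through
$\EE hh^*$, so it cancels. The other two traces have mean
$O(\EE\|R'_{ab}\|^2+\EE\|R'_{ba}\|^2)$. Now
\[
 \EE\|R'-R\|^2\le CN^{-1}\eta^{-4},\qquad
 \sum_{a,b}\|R_{ab}\|^2\le\|R\|_{\HS}^2\le2mN\eta^{-2},
\]
the first bound by the resolvent identity. The quadratic terms thus
contribute $O(\eta^{-4})$. Integrating over $t$ yields
\begin{equation}\label{eq:lindeberg}
 |\EE f(H)-\EE f(G)|\le CN^{1-\alpha/2}\eta^{-4}.
\end{equation}

\emph{The free limit.}
Haagerup and Thorbj{\o}rnsen \cite[(1.8) and Theorem 5.7]{HT} proved
that, for a pencil with Hermitian coefficients and all $y>0$,
\begin{equation}\label{eq:HT}
 \bigl\|\EE(\id\otimes\tr_N)(iy-\calH(G))^{-1}
       -(\id\otimes\tau)(iy-\calH(s))^{-1}\bigr\|
 \le\frac{C(1+y)^2}{N^2y^7}.
\end{equation}
Here $C$ depends only on $m$, $n$ and a bound for the coefficient norms.
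For both $x=G$ and $x=s$ we have
\[
 \partial_yD_y(L(x))=-\tfrac12\Im(\Tr\otimes\tau)(iy-\calH(x))^{-1},
 \qquad \lim_{y\to\infty}\bigl(\EE D_y(L(x))-m\log y\bigr)=0.
\]
Integrating \eqref{eq:HT} from $\eta$ to $\infty$ gives
$|\EE D_\eta(L(G))-D_\eta(L(s))|\le CN^{-2}\eta^{-6}$. Together with
\eqref{eq:var} and \eqref{eq:lindeberg}, this proves the proposition.
\end{proof}

\section{From the corner to the full determinant}\label{sec:pencil}

A corner of size $N'$ is a copy of the model of size $N'$, multiplied by
$\sqrt{N'/N}$. We begin by choosing this factor so that it does not lower
the free determinant.

\begin{lemma}[Choice of scale]\label{lem:scale}
Let $x\in M_m(\C)\otimes\calM$ and $S\in M_m(\C)$ with $|\det S|=1$. Put
\[
 u(t)=D(1+tx),\qquad u_\eta(t)=D_\eta(S(1+tx)),
\]
and suppose that $u(1)>-\infty$. One can choose
$t_\delta\in[1-2\delta,1-\delta]$, for $0<\delta<1/4$, so that
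$u_\eta(t_\delta)\to u(1)$ as $\delta$ and $\eta$ tend to zero jointly.
\end{lemma}
\begin{proof}
By (D2), $u(t)=m\int\log|1+t\lambda|\dd\mu_x(\lambda)$ for $t>0$. In
particular $\log|1+\lambda|$ is $\mu_x$-integrable, and
\[
 \frac1\delta\int_{1-2\delta}^{1-\delta}u(t)\dd t-u(1)
 =m\int\psi\Bigl(\frac{\delta\lambda}{1+\lambda}\Bigr)\dd\mu_x(\lambda),
 \qquad \psi(w)=\int_1^2\log|1-vw|\dd v.
\]
The function $\psi$ is continuous on $\C$, vanishes at $0$, and tends to
$+\infty$ at infinity. It is therefore bounded below. By Fatou's lemma,
the right side has nonnegative lower limit as $\delta\to0$. Choose
$t_\delta$ so that $u(t_\delta)$ is at least the average on the left.
Since $u_\eta\ge u$, we get $\liminf u_\eta(t_\delta)\ge u(1)$.

Conversely, fix $\eta_0>0$. For $\eta\le\eta_0$ we have
$u_\eta(t_\delta)\le u_{\eta_0}(t_\delta)$, which tends to
$u_{\eta_0}(1)$ by \eqref{eq:lip}. Now let $\eta_0\downarrow0$.
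\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Choose a basis adapted to a maximal chain of common invariant subspaces
of the $A_\ell$. The random and free pencils become block triangular, so
by (D1) it suffices to treat each diagonal block. A block with zero
coefficients is the identity. We may thus assume that the $A_\ell$, and
hence the $B_k$, are irreducible and not all zero. Take $S$ from
Lemma~\ref{lem:algebra}, and define $u$ and $u_\eta$ with
$x=\sum_\ell A_\ell\otimes s_\ell$.

\emph{The upper bound.}
For fixed $\eta\le1$, Proposition~\ref{prop:reg} gives
\[
 N^{-1}\log|\det T(Y)|\le D_\eta(ST(Y))\xrightarrow{\ \PP\ }u_\eta(1),
\]
and $u_\eta(1)\downarrow u(1)$ as $\eta\downarrow0$. This proves the
upper bound, and proves the theorem if $u(1)=-\infty$. Assume from now on
that $u(1)$ is finite.

\emph{The corner.}
Fix $\gamma>0$ and set
\[
 \delta=\frac\gamma{\log N},\qquad \eta=N^{-\alpha/40},\qquad
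 N'=\lfloor t_\delta^2N\rfloor,\qquad K=N-N'.
\]
For large $N$ we have $\delta N\le K\le5\delta N$, and
$\theta=\sqrt{N'/N}$ satisfies $|\theta-t_\delta|\le2/N$. Let $Y'$ be the
upper-left corner of $Y$ of size $N'$, and put $M=ST(Y')$. Then $M$ is
distributed as $S(I+\theta\sum_\ell A_\ell\otimes H_\ell)$ with inputs of
size $N'$. It is almost surely invertible, because $\det T$ is a
polynomial equal to $1$ at the origin and the coordinates have a joint
density. By Proposition~\ref{prop:reg} and \eqref{eq:lip}, for
$\zeta\in\{\eta,\eta^3\}$,
\[
 \EE|D_\zeta(M)-u_\zeta(t_\delta)|
 \le CN^{-\alpha/2}\eta^{-18}+CN^{-1}\eta^{-3}\longrightarrow0,
\]
where $D_\zeta(M)=(2N')^{-1}\sum_j\log(\sigma_j(M)^2+\zeta^2)$.
Lemma~\ref{lem:scale} now gives
\begin{equation}\label{eq:two}
 D_\eta(M)\xrightarrow{\ \PP\ }u(1),\qquad
 D_{\eta^3}(M)\xrightarrow{\ \PP\ }u(1).
\end{equation}

Let $q$ be the number of singular values of $M$ below $\eta^2$. Each of
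them satisfies $(\sigma^2+\eta^2)/(\sigma^2+\eta^6)\ge1/(2\eta^2)$, and
for the others this ratio is at least $1$. Hence
\[
 \frac q{2N'}\log\frac1{2\eta^2}\le D_\eta(M)-D_{\eta^3}(M)
 \xrightarrow{\ \PP\ }0.
\]
Thus $q\log N/N\to0$ in probability, and $C_0q\le K$ with probability
tending to one.

\emph{The border.}
On that event apply Proposition~\ref{prop:lift} to $Y'$ with threshold
$\zeta=\eta^2$. For $N\ge C_0$, the tuple it produces is one of those
allowed in the definition of $\Lambda_K$. Since
$\sigma^2+\eta^6\le(1+\eta^2)\max\{\sigma,\eta^2\}^2$, we obtain
\[
 \frac1{N'}\log\Lambda_K
 \ge\frac1{N'}\sum_{j=1}^{mN'}\log\max\{\sigma_j(M),\eta^2\}
 \ge D_{\eta^3}(M)-m\eta^2.
\]
Moreover $K\log N\le5\gamma N$. By Corollary~\ref{cor:border}, with
probability tending to one,
\[
 \frac1N\log|\det T(Y)|
 \ge\frac{N'}N\bigl(D_{\eta^3}(M)-m\eta^2\bigr)-5C_1\gamma.
\]
By \eqref{eq:two} the right side converges in probability to
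$u(1)-5C_1\gamma$. As $\gamma$ is arbitrary and $C_1$ does not depend on
it, the lower bound follows.
\end{proof}

\section{Logarithmic potentials and Brown measure convergence}
\label{sec:brown}

The last step uses the compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Hormander}. It states that a sequence of subharmonic
functions on $\C$, uniformly bounded above on each compact set, either
tends to $-\infty$ locally uniformly or has a subsequence converging in
$L^1_{\mathrm{loc}}$.

\begin{proof}[Proof of Theorems~\ref{thm:iid} and~\ref{thm:wigner}]
By Section~\ref{sec:model}, it suffices to consider a polynomial $P$ in a
tuple $H$ satisfying (H1) and (H2). Write $U_N=U_{P(H)}$ and
$U=U_{P(s)}$. For $z\ne P(0)$, Lemma~\ref{lem:lin} and (D1) give
\[
 D(P(x)-z)=\log|P(0)-z|+D\Bigl(1+\sum_\ell A_\ell\otimes x_\ell\Bigr),
 \qquad A_\ell=(L_0-zE_{11})^{-1}L_\ell,
\]
both for $x=H$ and for $x=s$. Conclusion (ii) is therefore a consequence
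of Theorem~\ref{thm:pencil}.

The inequality between arithmetic and geometric means, applied to the
squared singular values of $L_z(H)$, shows that for all $z\in\C$,
\begin{equation}\label{eq:upper}
 U_N(z)\le\frac m2\log\bigl(C(1+|z|^2+Z_N)\bigr),\qquad
 Z_N=\frac1N\sum_\ell\|H_\ell\|_{\HS}^2.
\end{equation}
By the weak law of large numbers, $Z_N\to n$ in probability.

Realize all sizes on one probability space, and give $\C$ a Gaussian
probability measure. The function $U$ is finite almost everywhere. By
(ii) and Fubini's theorem, $U_N\to U$ in measure on the product of the
two spaces. Every subsequence thus has a further subsequence along which,
almost surely, $Z_N\to n$ and $U_N(z)\to U(z)$ for almost every $z$.

Fix such an outcome. Along this subsequence, \eqref{eq:upper} bounds the
subharmonic functions $U_N$ from above on compact sets. No further
subsequence tends to $-\infty$, and the only possible limit in
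$L^1_{\mathrm{loc}}$ is $U$. The compactness theorem gives $U_N\to U$ in
$L^1_{\mathrm{loc}}$. Taking Laplacians, $\mu_{P(H)}\to\mu_{P(s)}$ as
distributions. All these measures have mass one, so the convergence is
weak. The subsequence criterion for convergence in probability now yields
(iii) and (i).
\end{proof}

\end{document}
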